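\documentclass[]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\holim}{\operatornamewithlimits{holim}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\HOp}{\mathrm{HOp}}
\newcommand{\IBimod}{\mathrm{IBimod}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}

\title{Higher deloopings for multiplicative hyperoperads}
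\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n$ and every multiplicative algebra over the $n$-th iterate of the Baez-Dolan plus construction, we compare an $n$-fold loop space with the homotopy limit of the underlying functor by a fibration sequence. This gives an $n$-fold delooping under an explicit condition, and contains the double delooping of Turchin and Dwyer-Hess and the triple delooping of De Leger and Grego. For $n\geq 3$, the classical reducedness condition alone is not sufficient. We also prove that the locally constant algebras are those of the little $n$-discs operad. It follows that the $n$-fold delooping holds for desymmetrisations of reduced operads, and that for the Kontsevich operad it deloops the space of long embeddings of $\mathbb{R}^{n-1}$ modulo immersions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

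In this paper we carry the Turchin/Dwyer-Hess delooping through all iterations of the Baez-Dolan plus construction, and we identify the resulting spaces in the main example.

A non-symmetric operad $\cO$ receiving a map from the terminal one, $Ass$, determines a cosimplicial space $\cO^\bullet$. Turchin \cite{turchin} and Dwyer and Hess \cite{dwyerhess} proved that
\[
\Omega^2\Map_{\mathrm{NOp}}(Ass,\cO)\simeq\holim_\Delta\cO^\bullet
\]
when $\cO_0$ and $\cO_1$ are contractible. For the Kontsevich operad, Sinha \cite{sinha} had identified the right hand side with the space of long knots modulo immersions.

Non-symmetric operads are the algebras of the term $T_2$ in the sequence of polynomial monads $T_0=\mathbf{Id}$, $T_{n+1}=T_n^+$ given by the plus construction \cite{baezdolan}. We call the algebras of $T_n$ \emph{$n$-hyperoperads}, and we denote their category by $\HOp_n$. An $n$-hyperoperad $\cO$ is \emph{multiplicative} if it comes with a map from the terminal one, $\zeta$. It then has an underlying functor $\cO^\bullet$ on a category of trees $\Lambda_{n-1}$. Here $\Lambda_1=\Delta$, and $\Lambda_2$ is the planar dendroidal category $\Omega_p$. We call $\cO$ \emph{reduced} if it is contractible on trees with at most one vertex. The problem, posed by De Leger and Grego \cite{dg}, is to find out when
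\begin{equation}\label{delooping}
\Omega^n\Map_{\HOp_n}(\zeta,\cO)\simeq\holim_{\Lambda_{n-1}}\cO^\bullet .
\end{equation}
They obtained two of the $n$ deloopings in general, and they proved \eqref{delooping} for $n=3$ when $\cO$ is reduced and $\cO^\bullet$ is \emph{equipped with retractions} \cite[Corollary 5.22]{dg}. Later they constructed an $E_2$-action on the right hand side for $n=3$, and explained why their method gives no $E_3$-action \cite{dgcondensation}. They also asked for the geometric meaning of the triple delooping, and for its relation with the deloopings of Ducoulombier and Turchin \cite{dt}, of which \cite{deleger2monads} gives another proof. As far as we know, these two questions were open, and so was \eqref{delooping} for $n\geq4$.

After the preliminaries of Section \ref{secprelim}, we introduce \emph{weights} in Section \ref{secweights}. A weight expresses an iterated loop space of a mapping space of algebras as a mapping space of functors. The plus construction raises the number of loops by one. This lets us take all $n$ loops at once, without the intermediate bimodules of \cite{batanindeleger,dg}. Our models here were the fibre sequence for centralisers of $E_n$-algebras \cite[Section 5.3.2]{ha} and Hoang's description of the cotangent complex of an operad \cite{hoang}.

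In Section \ref{secdelooping} we prove our main result, Theorem \ref{thmmain}. For every $n\geq 1$ and every multiplicative $n$-hyperoperad, with no further hypothesis, there is a fibration sequence
\[
\Omega^n\Map_{\HOp_n}(\zeta,\cO)\to\holim_{\Lambda_{n-1}}\cO^\bullet\to\Map_{\Lambda_n}(\partial_n,\pi^*\cO^\bullet),
\]
where $\partial_n$ is an explicit functor which does not depend on $\cO$. The base is assembled from one space $\cO\langle c\rangle$ for each opetope $c$ of dimension less than $n$, and \eqref{delooping} holds if these spaces are contractible. The top two dimensions give exactly the classical reducedness condition, and retractions take care of the next one. The cases $n=2,3$ thus recover the known theorems. One would like reducedness alone to imply \eqref{delooping}. Theorem \ref{thmcounter} shows that this is false for every $n\geq3$.

In Section \ref{secdiscs} we answer the two geometric questions. We show that adding units to $T_d$ and inverting the resulting unary operations gives the little $d$-discs operad (Theorem \ref{thmdiscs}). For $d=2$ this is a form of the results of \cite{mccluresmith,bataninberger}, and the idea that the plus construction adds a dimension also appears in \cite{delegerswiss}. We deduce that homotopy limits over $\Lambda_d$ compute mapping spaces of infinitesimal bimodules over little $d$-discs (Theorem \ref{thmholim}). Together with \cite{dt}, this proves \eqref{delooping} for all $n$ for desymmetrisations of reduced symmetric operads (Theorem \ref{thmdes}). For the Kontsevich operad $\mathcal{K}_m$ with $m\geq n+2$, we obtain
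\[
\overline{\mathrm{Emb}}_c(\mathbb{R}^{n-1},\mathbb{R}^m)\simeq\holim_{\Lambda_{n-1}}\mathcal{K}_m^\bullet\simeq\Omega^n\Map_{\HOp_n}(\zeta,des(\mathcal{K}_m)).
\]

The proof of Theorem \ref{thmdes} does not use the spaces $\cO\langle c\rangle$. We do not know whether they are all contractible for desymmetrisations when $n\geq4$.

\section{Preliminaries}\label{secprelim}

Spaces are simplicial sets, replaced by Kan complexes when necessary. We write $\cS$ and $\cS_*$ for the $\infty$-categories of spaces and pointed spaces. Mapping spaces, Kan extensions, pushouts and cofibres are always derived. For functors on a category $\mathcal{A}$, we denote by $\Map_{\mathcal{A}}$ the space of natural transformations and by $\Map^*_{\mathcal{A}}$ its pointed version.

\subsection{Polynomial monads and the plus construction}

We regard a polynomial monad $T$, with polynomial
\[
\xymatrix{I & E\ar[l]_s\ar[r]^p & B\ar[r]^t & I},
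\]
as an $I$-coloured operad with free symmetric group actions. An operation $b\in B$ has a target $t(b)$ and a finite set of inputs $|b|=p^{-1}(b)$. The unit at $i\in I$ is $1_i$. For a collection $A$ we put $A^b=\prod_{e\in|b|}A_{s(e)}$. A $T$-algebra is \emph{multiplicative} if it is given a map from the terminal algebra $\zeta$. In other words, it has base points which are preserved by all operations.

A \emph{$T$-tree} $x$ has edges decorated by colours and vertices decorated by matching operations. We write $\sV(x)$, $\sE(x)$ and $\sL(x)$ for its sets of vertices, edges and leaves, and $\pi(x)\in B$ for its composite. The tree with one edge of colour $i$ and no vertex is $\eta_i$, so that $\pi(\eta_i)=1_i$.

The polynomial monad $T^+$ has $B$ as its set of colours and the $T$-trees as operations \cite{baezdolan,kjbm}. The inputs of $x$ are its vertices, the target is $\pi(x)$, and composition substitutes trees for vertices. The units are the corollas. A $T^+$-algebra is the same as an $I$-coloured operad over $T$.

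We put $T_0=\mathbf{Id}$ and $T_{n+1}=T_n^+$. The set of colours of $T_n$ is denoted by $I_n$, and its elements are the \emph{$n$-dimensional opetopes}.

\subsection{Twisted arrow categories}

\begin{definition}[see \cite{burkin,hoang}]
The objects of $\Tw(T)$ are the operations of $T$. A morphism $b\to b'$ is a triple $(\nu,e,\lambda)$, consisting of an operation $\nu$, an input $e\in|\nu|$ and a family of operations $\lambda=(\lambda_f)_{f\in|b|}$, such that
\[
b'=\nu\circ_e(b\circ\lambda).
\]
We view it as a $T$-tree with a white vertex $b$ and black vertices $\nu$ and $\lambda_f$. To compose morphisms, we substitute into the white vertex and compose adjacent black vertices. We put $\Lambda_n=\Tw(T_n)$.
\end{definition}

Thus $\Lambda_0$ is the terminal category, $\Lambda_1=\Delta$ and $\Lambda_2=\Omega_p$. In general, $\Lambda_{n-1}$ is the category $\mathbf{Bimod}_{0,n}$ of \cite{dg}. Each input $e$ of $b$ gives a morphism $(b,e,1)\colon 1_{s(e)}\to b$.

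We will use three pointed functors on $\Tw(T)$.
\begin{itemize}
\item A multiplicative $T^+$-algebra $\cO$ gives $\cO^\bullet\colon b\mapsto\cO_b$. A morphism acts through its tree, with base points at the black vertices.
\item A multiplicative $T$-algebra $X$ gives $X^t\colon b\mapsto X_{t(b)}$. The morphism $(\nu,e,\lambda)$ acts through $\nu$, with base points at the inputs other than $e$.
\item A pointed space $K$ gives $K^{|-|}\colon b\mapsto K^{|b|}$. The morphism $(\nu,e,\lambda)$ copies the entry at $f$ to all inputs of $\lambda_f$ and puts base points elsewhere.
\end{itemize}

\subsection{The composition functor}

A morphism $x\to y$ in $\Tw(T^+)$ substitutes a tree for each vertex of $x$ and identifies the result with a subtree of $y$. It is \emph{active} if this subtree is all of $y$. The morphisms $\eta_i\to y$ are the edges of $y$ of colour $i$.

The rest of $y$ consists of a tree $y_-$ with a marked leaf, which carries the root of the subtree, and a tree $y_l$ on top of each leaf $l$ of the subtree. Their composites define a morphism $\pi(x)\to\pi(y)$. We obtain a functor
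\[
\pi\colon\Tw(T^+)\to\Tw(T)
\]
which sends active morphisms to identities. Since composites of base points are base points, every multiplicative $T^+$-algebra satisfies $\cO^t=\pi^*\cO^\bullet$.

The next lemma is due to Walde \cite{walde} for $\Omega_p\to\Delta$ and to Burkin \cite{burkin} in general. We include the proof because we will use the construction.

\begin{lemma}\label{lempi}
\leavevmode
\begin{enumerate}
\item For $u\colon\pi(x)\to b$, there is a morphism $x\to u_!x$ over $u$ through which every morphism $x\to y$ over $u$ factors by a unique active morphism.
\item The restriction $\pi^*$ is fully faithful on functors with values in $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u=(\nu,e,\lambda)$. To form $u_!x$, graft the corolla of $\lambda_l$ on each leaf $l$ of $x$, and graft the result on the input $e$ of the corolla of $\nu$. The required active morphism must substitute $y_-$ and $y_l$ for the new vertices. This proves (1).

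Let $\mathcal{A}_b$ be the category of trees with composite $b$ and active morphisms. The corolla is an initial object of it. By (1), the functor $\mathcal{A}_b\to\pi/b$ is a right adjoint, hence final. So $\pi_!\pi^*F(b)$ is the homotopy colimit of the constant diagram $F(b)$ over the contractible category $\mathcal{A}_b$. The counit $\pi_!\pi^*F\to F$ is therefore an equivalence.
\end{proof}

In particular $\holim\pi^*F\simeq\holim F$. By induction, every $\Lambda_n$ is connected.

\section{Weights}\label{secweights}

\subsection{Statement of the result}

\begin{definition}
Let $K$ be a pointed space. A \emph{$K$-weight} for a polynomial monad $T$ is a functor $W\colon\Tw(T)\to\cS_*$ with a natural transformation $\tau\colon W\to K^{|-|}$ such that
\begin{enumerate}
\item[(W1)] the map $\bigvee_{e\in|b|}W(1_{s(e)})\to W(b)$ is an equivalence for every $b$,
\item[(W2)] $\tau\colon W(1_i)\to K$ is an equivalence for every colour $i$.
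\end{enumerate}
\end{definition}

\begin{theorem}\label{thmweight}
If $W$ is a $K$-weight for $T$ and $X$ is a multiplicative $T$-algebra, then
\[
\Map_*\bigl(K,\Map_{\Alg_T}(\zeta,X)\bigr)\simeq\Map^*_{\Tw(T)}(W,X^t).
\]
\end{theorem}

\subsection{Construction of the comparison map}

Let $A$ be a $T$-algebra in sets. Then $b\mapsto A^b$ is a presheaf on $\Tw(T)$: the morphism $(\nu,e,\lambda)$ discards the entries at the inputs of $\nu$ and applies the operations $\lambda_f$ to the others. We get a pointed functor
\[
H_A(b)=(X_{t(b)})^{A^b}.
\]
Let $M=\Hom(A,X)$ be the simplicial set of strict algebra maps, pointed by $A\to\zeta\to X$. To $(g_e)\in M^{|b|}$ we assign the composite
\[
A^b\xrightarrow{\prod g_e}X^b\xrightarrow{b}X_{t(b)}.
\]
This is natural in $b$. Indeed, each $g_f$ commutes with $\lambda_f$, and the base point of $M$ fills the remaining inputs of $\nu$ with base points. We thus have $M^{|-|}\to H_A$, and therefore a map
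\[
\theta_A\colon\Map_*(K,M)\to\Map^*_{\Tw(T)}(K^{|-|},M^{|-|})\xrightarrow{\tau^*}\Map^*_{\Tw(T)}(W,H_A)
\]
which is natural in $A$.

\subsection{Proof of the result}

\begin{lemma}\label{lemfree}
If $A$ is free on a collection of sets $G$, then $\theta_A$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\mathcal{E}$ be the category of pairs $(b,a)$ with $a\in A^b$. We regard $W$ and $X^t$ as functors on $\mathcal{E}$. Right Kan extension along the discrete fibration $\mathcal{E}\to\Tw(T)$ is the product over fibres, so it takes $X^t$ to $H_A$. Hence
\[
\Map^*_{\Tw(T)}(W,H_A)\simeq\Map^*_{\mathcal{E}}(W,X^t).
\]

Let $j\colon\mathcal{F}\to\mathcal{E}$ be the inclusion of the full subcategory where all entries of $a$ are generators. For any $(b,a)$, we can write $a_f=\lambda_f(\mathbf{g}_f)$ in a unique way, with $\lambda_f$ an operation and $\mathbf{g}_f$ a family of generators. By this uniqueness, any morphism from $(b,a)$ to an object of $\mathcal{F}$ has $\lambda$ as its third component. Such a morphism therefore factors uniquely through
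\[
(b,a)\to L(b,a):=(b\circ\lambda,\mathbf{g}).
\]
So $L$ is left adjoint to $j$, and $L^*$ is right adjoint to $j^*$. The functor $X^t$ sends the displayed morphism to an identity, which means that $X^t=L^*j^*X^t$. It follows that
\[
\Map^*_{\mathcal{E}}(W,X^t)\simeq\Map^*_{\mathcal{F}}(W,X^t).
\]

For a generator $g\in G_i$, the morphisms $(1_i,g)\to(b,\mathbf{g})$ in $\mathcal{F}$ are the inputs of $b$ labelled by $g$. Condition (W1) then says that the restriction of $W$ to $\mathcal{F}$ is the wedge, over all $i$ and $g\in G_i$, of the free functors on $W(1_i)$ at $(1_i,g)$. Evaluation at these objects gives
\[
\Map^*_{\mathcal{F}}(W,X^t)\simeq\prod_i\prod_{g\in G_i}\Map_*(W(1_i),X_i).
\]
On the other hand, $M=\prod_i\prod_{g\in G_i}X_i$. Under these identifications $\theta_A$ is precomposition with the maps $\tau\colon W(1_i)\to K$, which are equivalences by (W2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmweight}]
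Let $A_\bullet=T^{\bullet+1}\zeta$ be the bar resolution of $\zeta$. Its terms are free on collections of sets, and
\[
\Map_{\Alg_T}(\zeta,X)\simeq\holim_\Delta\Hom(A_\bullet,X).
\]
For every $b$, the simplicial set $A_\bullet^b$ is a finite product of contractible simplicial sets. So the map $X^t=H_\zeta\to\holim_\Delta H_{A_\bullet}$ is an equivalence. The theorem follows by taking the homotopy limit of the equivalences $\theta_{A_\bullet}$.
\end{proof}

\subsection{Weights and the plus construction}

Let $W$ be a $K$-weight for $T$, and identify each $W(1_i)$ with $K$ by means of $\tau$. The functor $x\mapsto\bigvee_{\sE(x)}K$ on $\Tw(T^+)$ is the wedge of the free functors on $K$ at the trees $\eta_i$. A map from it to a pointed functor $F$ is thus a family of maps $K\to F(\eta_i)$. Since $\pi^*W(\eta_i)=K$, we can define $W^+$ by the cofibre sequence
\begin{equation}\label{wplus}
\bigvee_{\sE}K\to\pi^*W\to W^+.
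\end{equation}

\begin{lemma}\label{lemplus}
The functor $W^+$ is a $\Sigma K$-weight for $T^+$.
\end{lemma}

\begin{proof}
We first check (W1). We have $W^+(\eta_i)\simeq*$, and there is nothing to prove for corollas. Any other tree $x$ is the union of two smaller trees $x_1$ and $x_2$, where the root $e$ of $x_2$ is a leaf of $x_1$. Consider the square formed by $e$, $x_1$, $x_2$ and $x$. The functor $\bigvee_\sE K$ sends it to a pushout. So does $\pi^*W$: by (W1) for $W$, both the pushout and $W(\pi x)$ are the wedge of $W(\pi x_2)$ with one copy of $K$ for each leaf of $x_1$ other than $e$. Hence $W^+(x)\simeq W^+(x_1)\vee W^+(x_2)$, and (W1) follows by induction.

To construct $\tau^+$, we make $K^{\sE(x)}$ a covariant functor of $x$. Let $h\colon x\to y$ be a morphism and let $e'$ be an edge of $y$. The edges $e$ of $x$ such that $h(e)$ is at or below $e'$ form a chain. Let $h^*(e')$ be the highest of them, if there is one. This rule is compatible with composition, and it has the following two properties.
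\begin{itemize}
\item If $e'$ is a leaf, then $h^*(e')$ is a leaf or is undefined.
\item If $e'$ is the output of a vertex $v'$, then $h^*(e')$ is the output of a vertex $v$ exactly when $v'$ lies in the tree substituted for $v$.
\end{itemize}
We let $h$ act on $K^{\sE}$ by precomposition with $h^*$, using the base point where $h^*$ is undefined. By the first property, restriction to leaves is a natural map $K^\sE\to K^\sL=\pi^*K^{|-|}$.

Let $CK$ be the reduced cone on $K$. Let $J(x)\subset(CK)^{\sE(x)}$ consist of the functions which send leaves into $K$. This is a subfunctor containing $K^\sE$, and $J\to K^\sL$ is an equivalence. By the second property, evaluation at the outputs of vertices is a natural map $J/K^\sE\to(CK/K)^{\sV}$. Finally, the square
\[
\xymatrix{
\bigvee_\sE K\ar[r]\ar[d] & \pi^*W\ar[d]^{\tau}\\
K^\sE\ar[r] & K^\sL
}
\]
commutes, where the left map is the identity at each $\eta_i$. We define $\tau^+$ as the composite
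\[
W^+\to\mathrm{cofib}(K^\sE\to K^\sL)\simeq J/K^\sE\to(\Sigma K)^\sV .
\]

At the corolla of $b$, this is the map of cofibres from $\bigvee_\sE K\to W(b)$ to $K\to*$ given by projection on the summand of the root edge. The other summands map to $W(b)$ by the equivalence of (W1). So $\tau^+$ is an equivalence at corollas, which is (W2).
\end{proof}

\section{Delooping theorems}\label{secdelooping}

\subsection{Skeleta}

For $c\in I_k$, let $\alpha_c=\Lambda_{k+1}(\eta_c,-)$. We keep the same name for the restriction of a functor on $\Lambda_j$ along $\Lambda_m\to\dots\to\Lambda_j$.

\begin{definition}
Let $\partial_0\colon\Lambda_0\to\cS$ be the empty space. Define $\partial_{k+1}\colon\Lambda_{k+1}\to\cS$ by the pushout
\begin{equation}\label{skeleton}
\vcenter{\xymatrix{
\coprod_{c\in I_k}\alpha_c\times\partial_k(1_c)\ar[r]\ar[d] & \pi^*\partial_k\ar[d]\\
\coprod_{c\in I_k}\alpha_c\ar[r] & \partial_{k+1},
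}}
\end{equation}
where the top map corresponds to the identities of $\partial_k(1_c)=\pi^*\partial_k(\eta_c)$.
\end{definition}

For example, $\partial_1[k]$ is the set $\{0,\dots,k\}$. For a planar tree $x$, the set $\pi^*\partial_1(x)$ consists of the regions into which $x$ cuts the plane, called \emph{strata} in \cite{dg}, and $\partial_2(x)$ is the graph dual to $x$. In general, one may picture a tree as an $n$-dimensional pasting diagram, with $\alpha_c$ its set of cells of shape $c$ and $\partial_n$ its $(n-1)$-skeleton.

\begin{lemma}\label{lemskeleton}
The cofibre $W_n$ of $(\partial_n)_+\to S^0$ is an $S^n$-weight for $T_n$.
\end{lemma}

\begin{proof}
For $n=0$ we have $W_0=S^0$, with $\tau$ the identity. The maps $\pi^*\partial_k\to\partial_{k+1}\to*$ give a cofibre sequence
\[
\mathrm{cofib}\bigl((\pi^*\partial_k)_+\to(\partial_{k+1})_+\bigr)\to\pi^*W_k\to W_{k+1}.
\]
By \eqref{skeleton}, its first term is $\bigvee_c(\alpha_c)_+\wedge W_k(1_c)$, and its first map corresponds to the identities of the spaces $W_k(1_c)$. This is the sequence \eqref{wplus}. So $W_{k+1}\simeq W_k^+$, and Lemma \ref{lemplus} applies.
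\end{proof}

\subsection{General delooping}

\begin{definition}
Let $\cO$ be a multiplicative $n$-hyperoperad. For $c\in I_k$ with $k<n$, we put
\[
\cO\langle c\rangle=\Map_{\Lambda_n}(\alpha_c,\pi^*\cO^\bullet).
\]
We call $\cO$ \emph{strongly reduced} if all these spaces are contractible.
\end{definition}

For $k=n-1$, the Yoneda lemma gives $\cO\langle c\rangle\simeq\cO_{1_c}$. For $k\leq n-2$, Lemma \ref{lempi} gives
\[
\cO\langle c\rangle\simeq\holim_{\Lambda^c_{n-1}}\cO^\bullet,
\]
where $\Lambda_{n-1}^c$ is the category of elements of $\alpha_c$ on $\Lambda_{n-1}$. For $k=n-2$ this is $\cO_{\eta_c}$. So $\cO$ is reduced if and only if $\cO\langle c\rangle$ is contractible for all $c$ of dimension $n-1$ or $n-2$.

\begin{theorem}\label{thmmain}
Let $n\geq1$ and let $\cO$ be a multiplicative $n$-hyperoperad. There is a fibration sequence
\begin{equation}\label{sequence}
\Omega^n\Map_{\HOp_n}(\zeta,\cO)\to\holim_{\Lambda_{n-1}}\cO^\bullet\to\Map_{\Lambda_n}(\partial_n,\pi^*\cO^\bullet).
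\end{equation}
If $\cO\langle c\rangle$ is contractible for all $c\in I_k$ with $j\leq k<n$, then $\partial_n$ can be replaced by $\partial_j$. In particular, if $\cO$ is strongly reduced, then
\[
\Omega^n\Map_{\HOp_n}(\zeta,\cO)\simeq\holim_{\Lambda_{n-1}}\cO^\bullet .
\]
\end{theorem}

\begin{proof}
Mapping the cofibre sequence $(\partial_n)_+\to S^0\to W_n$ into $\cO^t=\pi^*\cO^\bullet$ gives a fibration sequence
\[
\Map^*_{\Lambda_n}(W_n,\cO^t)\to\holim_{\Lambda_n}\pi^*\cO^\bullet\to\Map_{\Lambda_n}(\partial_n,\pi^*\cO^\bullet).
\]
The fibre is $\Omega^n\Map_{\HOp_n}(\zeta,\cO)$ by Theorem \ref{thmweight} and Lemma \ref{lemskeleton}. The total space is $\holim_{\Lambda_{n-1}}\cO^\bullet$ by Lemma \ref{lempi}.

Restriction to $\Lambda_n$ preserves the pushout \eqref{skeleton}. The map
\[
\Map_{\Lambda_n}(\partial_{k+1},\cO^t)\to\Map_{\Lambda_n}(\partial_k,\cO^t)
\]
is therefore a base change of the product, over $c\in I_k$, of the diagonal maps $\cO\langle c\rangle\to\Map(\partial_k(1_c),\cO\langle c\rangle)$. It is an equivalence when these spaces $\cO\langle c\rangle$ are contractible. The last statement is the case $j=0$, since $\partial_0$ is empty.
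\end{proof}

\begin{remark}
The sequence \eqref{sequence} gives the exact obstruction. Its first map is an equivalence if and only if the second map lands in the component of the base point and this component is contractible. For reduced $\cO$ we can take $j=n-2$. When $n=2$ the base is then a point, which is the Turchin/Dwyer-Hess theorem. When $n=3$ it is the homotopy limit over planar trees with a chosen stratum, which already appears in \cite[Theorem 5.20]{dg}.
\end{remark}

\subsection{Functors equipped with retractions}

Let $n\geq3$. For $c\in I_{n-3}$, the \emph{trunk} $\gamma_c\in\Lambda_{n-1}$ is the corolla of the nullary operation $\eta_c$. Let $e$ be an inner edge of $x\in\Lambda_{n-1}$ such that the part of $x$ above $e$ is a trunk. We say that the active morphism $x/e\to x$ \emph{adds a trunk}.

The functor $\cO^\bullet$ is \emph{equipped with retractions} if the maps $\cO_{x/e}\to\cO_x$ have given retractions, natural for commutative squares between such morphisms which carry the trunk onto the trunk. For $n=3$ this is the condition of \cite[Definition 5.13]{dg}. The proof below reorganises the argument of \cite[Lemmas 5.17 and 5.19]{dg} so that it applies to any $n$.

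\begin{lemma}\label{lemretractions}
If $\cO$ is reduced and $\cO^\bullet$ is equipped with retractions, then $\cO\langle c\rangle$ is contractible for all $c\in I_{n-3}$.
\end{lemma}

\begin{proof}
Let $b_\bullet=(b_0\to\dots\to b_k)$ be a chain in $\Lambda_{n-2}$. Consider its lifts along $\pi$, with levelwise active morphisms between them. By Lemma \ref{lempi}(1) there is an initial lift, obtained by starting from the corolla of $b_0$ and applying $u_!$ for each arrow $u$ in turn. Let $F(b_\bullet)$ be its last tree.

For $\phi\colon[l]\to[k]$, the restriction of this lift along $\phi$ is a lift of $b_{\phi(\bullet)}$, so it receives a unique morphism from the initial one. Following the chain to its end gives $F(b_{\phi(\bullet)})\to F(b_\bullet)$. By uniqueness, this is functorial in $\phi$.

Let $\mathcal{D}$ be the category of simplices of $\Lambda^c_{n-1}$, and let $\ell\colon\mathcal{D}\to\Lambda^c_{n-1}$ be the last vertex functor. Each $\ell/x$ is the category of simplices of a category with a terminal object. So restriction along $\ell$ preserves homotopy limits.

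An object of $\mathcal{D}$ is a chain $x_\bullet$ in $\Lambda_{n-1}$ together with a morphism $\eta_c\to\pi x_0$. Put
\[
F_0(x_\bullet)=F(\pi x_0\to\dots\to\pi x_k),\qquad F_1(x_\bullet)=F(\eta_c\to\pi x_0\to\dots\to\pi x_k).
\]
These are functors $\mathcal{D}\to\Lambda^c_{n-1}$, and we have natural transformations
\[
\ell\xleftarrow{\ \epsilon\ }F_0\xrightarrow{\ \iota\ }F_1\xleftarrow{\ \kappa\ }\gamma_c .
\]
Here $\epsilon$ comes from the fact that $x_\bullet$ is a lift of $\pi x_\bullet$, while $\iota$ and $\kappa$ come from inclusions of subchains. By the construction of $u_!$, the morphism $\iota$ adds a trunk at the vertex $\pi x_0$, and $\kappa$ is the inclusion of this trunk. So $\cO^\bullet\iota$ has a natural retraction $r$.

For a functor $G\colon\mathcal{D}\to\Lambda^c_{n-1}$, let $G^*\colon\cO\langle c\rangle\to\holim_{\mathcal{D}}\cO^\bullet G$ be the restriction. A natural transformation $\sigma\colon G\to G'$ gives a homotopy $\sigma_*G^*\simeq G'^*$. Hence
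\[
\ell^*\simeq\epsilon_*F_0^*=\epsilon_*r_*\iota_*F_0^*\simeq\epsilon_*r_*F_1^*\simeq\epsilon_*r_*\kappa_*\gamma_c^* .
\]
The target of $\gamma_c^*$ is contractible because $\cO_{\gamma_c}$ is. The equivalence $\ell^*$ thus factors through a contractible space, so its source is contractible.
\end{proof}

For $n=3$, a reduced hyperoperad with retractions is therefore strongly reduced. So Theorem \ref{thmmain} contains the triple delooping of \cite{dg}.

\subsection{Reducedness is not sufficient}

\begin{lemma}\label{lemextension}
Let $n\geq3$. For every reduced multiplicative $(n-1)$-hyperoperad $\cQ$, there is a reduced multiplicative $n$-hyperoperad $\cO$ such that
\[
\Map_{\HOp_n}(\zeta,\cO)\simeq\Map_{\HOp_{n-1}}(\zeta,\cQ)\quad\text{and}\quad\holim_{\Lambda_{n-1}}\cO^\bullet\simeq\holim_{\Lambda_{n-2}}\cQ^\bullet .
\]
\end{lemma}

\begin{proof}
The inclusion of linear trees into planar trees is an inclusion $T_1\subset T_2$. The plus construction turns it into inclusions $T_{n-1}\subset T_n$. We claim that for $n\geq3$, an operation of $T_n$ whose target is a colour of $T_{n-1}$ belongs to $T_{n-1}$. For $n=3$, this says that a linear tree can only be obtained by substituting linear trees into a linear tree. For the inductive step, take a $T_n$-tree whose composite lies in $T_{n-1}$. Its root has a colour of $T_{n-1}$. Applying the claim to each vertex, from the root upwards, shows that it is a $T_{n-1}$-tree.

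Put $\cO_b=\cQ_b$ if $b$ is a colour of $T_{n-1}$, and $\cO_b=*$ otherwise. By the claim, $\cO$ is a multiplicative $n$-hyperoperad, and it is reduced. Maps $A\to\cO$ correspond to maps from the restriction of $A$ to $\cQ$. The claim also shows that the bar resolution of $\zeta$ for $T_n$ restricts to the one for $T_{n-1}$. This gives the first equivalence.

By the claim again, any morphism of $\Lambda_{n-1}$ with target in $\Lambda_{n-2}$ lies in $\Lambda_{n-2}$. So $\cO^\bullet$ is the right Kan extension of $\cQ^\bullet$, which gives the second equivalence.
\end{proof}

\begin{theorem}\label{thmcounter}
For every $n\geq2$ and every pointed space $Y$, there is a reduced multiplicative $n$-hyperoperad $\cO$ with
\[
\Omega^n\Map_{\HOp_n}(\zeta,\cO)\simeq\Omega^nY\quad\text{and}\quad\holim_{\Lambda_{n-1}}\cO^\bullet\simeq\Omega^2Y.
\]
In particular, for $n\geq3$ and $Y=K(\mathbb{Z},2)$, the two sides of \eqref{delooping} are not equivalent.
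\end{theorem}

\begin{proof}
We use Sinha's choose-two operad \cite{sinha}. Let $\cQ_k$ be the space of labellings of the pairs $i<j$ in $\{1,\dots,k\}$ by points of $Y$. In a composite $y\circ_lz$, a pair inside the inserted block keeps its label from $z$, and any other pair gets the label which $y$ gives to its image. The labellings by the base point make $\cQ$ multiplicative, and $\cQ_0=\cQ_1=*$.

The pairs $i<j$ correspond to the surjections $[k]\to[2]$, and this identifies $\cQ^\bullet$ with $\Map_*(S^2_\bullet,Y)$ for $S^2_\bullet=\Delta^2/\partial\Delta^2$. So $\holim\cQ^\bullet\simeq\Omega^2Y$. Theorem \ref{thmmain} then gives $\Omega^2\Map_{\HOp_2}(\zeta,\cQ)\simeq\Omega^2Y$. Now apply Lemma \ref{lemextension} $n-2$ times.
\end{proof}

\section{Comparison with the little discs operads}\label{secdiscs}

Let $\EE_d$ be the little $d$-discs operad. We use two standard comparison theorems. Simplicial operads model $\infty$-operads \cite{cm,chh}. The strict algebras of a $\Sigma$-cofibrant simplicial operad, in spaces or in simplicial presheaves, model its algebras in the $\infty$-categorical sense \cite[Theorem 7.11]{ps}. In particular, $T^+$-algebras form the $\infty$-category of $\infty$-operads $Q\to T$ equipped with an essentially surjective lift $I\to Q$ of the colours of $T$.

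\subsection{Locally constant algebras}

Let $\cC$ be a symmetric monoidal $\infty$-category. A $T$-algebra in $\cC$ is \emph{multiplicative} if it is given a map from the constant algebra on the unit. Equivalently, it is an algebra over the Boardman-Vogt tensor product $T\otimes\EE_0$ \cite[Proposition 2.1.3.10]{ha}. Each input $e$ of an operation $b$ defines a unary operation $s(e)\to t(b)$ of $T\otimes\EE_0$, by putting units in the other inputs.

\begin{definition}
Let $\overline{T}$ be the $\infty$-operad obtained from $T\otimes\EE_0$ by inverting these unary operations. Its algebras form a full subcategory of the multiplicative $T$-algebras, and we call them \emph{locally constant}.
\end{definition}

\begin{lemma}\label{lemlocallyconstant}
Locally constant $T^+$-algebras $A$ in $\cS$ are equivalent to monoids $M$ in locally constant $T$-algebras in $\cS$, in such a way that $M_i=A_{1_i}$.
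\end{lemma}

\begin{proof}
A multiplicative $T^+$-algebra $A$ is an $\infty$-operad $Q\to T$ with an essentially surjective section $\sigma$, and $A_b$ is the space of operations over $b$. It is locally constant when $A^\bullet$ inverts all morphisms of $\Tw(T)$. Consider the morphisms of the two forms
\[
\text{(i)}\quad b\to b\circ\lambda,\qquad\qquad\text{(ii)}\quad 1_{s(e)}\to b .
\]
A general morphism $(\nu,e,\lambda)\colon b\to b'$ fits in a commutative square with $1_{t(b)}\to b$ and $\nu\to b'$, which have the form (i), and $1_{t(b)}\to\nu$, which has the form (ii). So $A$ is locally constant if and only if $A^\bullet$ inverts the morphisms of both forms.

The morphisms (i) act by precomposition with operations in the image of $\sigma$. They are inverted exactly when $\sigma$ takes values in cocartesian morphisms over $T$. Since $\sigma$ is essentially surjective, this means that $Q$ is a $T$-monoidal $\infty$-category and that $\sigma$ is a $T$-monoidal functor from the terminal one. Maps between such algebras commute with the sections, so they are $T$-monoidal too.

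By straightening \cite[Section 2.4.2]{ha}, these algebras are the $T$-algebras in pointed $\infty$-categories all of whose objects are equivalent to the base point. Taking endomorphisms of the base point identifies such $\infty$-categories with monoids in $\cS$ \cite[Section 6.3]{gh}. We therefore get exactly the $T$-algebras $M$ in monoids, with $M_i=A_{1_i}$. They are multiplicative in a unique way, because the trivial monoid is a zero object.

Under the equivalence $M_{t(b)}\simeq A_b$ given by (i), a morphism (ii) acts as the unary operation $M_{s(e)}\to M_{t(b)}$. So these morphisms are inverted exactly when $M$ is locally constant. Finally, $T$-algebras in monoids are monoids in $T$-algebras.
\end{proof}

\begin{theorem}\label{thmdiscs}
For every $d\geq0$, there is an equivalence of $\infty$-operads $\overline{T_d}\simeq\EE_d$.
\end{theorem}

\begin{proof}
For $d=0$ this is the definition. Let $i_0$ be the colour of $T_0$, and put $i_{d+1}=1_{i_d}$. Dunn additivity \cite[Theorem 5.1.2.2]{ha} identifies monoids in $\EE_d$-algebras with $\EE_{d+1}$-algebras. By Lemma \ref{lemlocallyconstant} and induction, we obtain an equivalence
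\[
\Alg_{\overline{T_d}}(\cS)\simeq\Alg_{\EE_d}(\cS)
\]
under which evaluation at $i_d$ is the forgetful functor. For $d\geq1$, all colours of $\overline{T_d}$ are equivalent to $i_d$, because $\Lambda_{d-1}$ is connected.

So $\overline{T_d}$ and $\EE_d$ are $\infty$-operads with an essentially surjective map from a point, and they define equivalent monads on $\cS$. By Haugseng's theorem \cite[Theorem A]{haugseng}, passing to this monad is an equivalence from such pinned $\infty$-operads to analytic monads. This concludes the proof.
\end{proof}

We write $g\colon T_d\to\EE_d$ for the resulting map of $\infty$-operads.

\subsection{Computation of the homotopy limit}

Recall that an \emph{infinitesimal bimodule} $N$ over an operad $P$ is a collection with a right action of $P$ and compatible left compositions $\nu\circ_e(-)$ by operations $\nu$ of $P$ \cite{aroneturchin}. These form a category of functors $\IBimod_P$. For a polynomial monad $T$, the category of elements of the infinitesimal bimodule $T$ is equivalent to $\Tw(T)$. Hence
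\begin{equation}\label{elements}
\Map_{\IBimod_T}(T,N)\simeq\holim_{\Tw(T)}N^\bullet,
\end{equation}
where $N^\bullet(b)$ is the value of $N$ at the input and output colours of $b$. In particular, an infinitesimal $\EE_d$-bimodule $N$ gives, by restriction along $g$, a functor $N^\bullet\colon\Lambda_d\to\cS$ with $N^\bullet(b)=N(|b|)$.

In order to apply Theorem \ref{thmdiscs}, we express these mapping spaces through maps of algebras. For a presentably symmetric monoidal $\infty$-category $\cC$, let $\cC[\varepsilon]$ be the $\infty$-category of graded objects truncated to degrees $0$ and $1$. Its objects are pairs, and
\[
(A,N)\otimes(A',N')=\bigl(A\otimes A',\ (A\otimes N')\amalg(N\otimes A')\bigr).
\]
A $P$-algebra in $\cC[\varepsilon]$ is a pair consisting of a $P$-algebra $A$ and an $A$-module $N$. We define $Z_P(A,N)$ as the fibre over the identity of
\[
\Map_{\Alg_P(\cC[\varepsilon])}\bigl((A,A),(A,N)\bigr)\to\Map_{\Alg_P(\cC)}(A,A).
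\]

Let $\RMod_P$ be the $\infty$-category of right $P$-modules, that is, of presheaves on the symmetric monoidal envelope of $P$, with Day convolution. The left action of $P$ on itself makes $P$ a $P$-algebra in $\RMod_P$. Strict modules over this algebra are the same as infinitesimal bimodules.

\begin{lemma}\label{lemmodules}
If $P$ is a $\Sigma$-cofibrant simplicial operad, then
\[
Z_P(P,N)\simeq\Map_{\IBimod_P}(P,N).
\]
\end{lemma}

\begin{proof}
We work with strict algebras and projective model structures, with $P$ and $N$ levelwise fibrant. Choose a cofibrant replacement $(A,M)\to(P,P)$. Then $A$ is a cofibrant algebra and $M$ is a cofibrant $A$-module. Mapping $(A,M)$ into the fibration $(P,N)\to(P,*)$ shows that $Z_P(P,N)$ is the mapping space from $M$ to $N$ in $A$-modules.

It remains to see that $A\to P$ induces a Quillen equivalence between module categories. For this it suffices that free $A$-modules on cofibrant objects map to the corresponding free $P$-modules by weak equivalences. We can check this after forgetting the right actions, since the forgetful functor to symmetric collections is symmetric monoidal and preserves colimits and cofibrations. There $A$ is still cofibrant, and so is $P$, being the free algebra on the unit collection. A weak equivalence between cofibrant algebras over a $\Sigma$-cofibrant operad induces a weak equivalence of enveloping categories, hence of free modules \cite[Section 4.5]{carmona}.
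\end{proof}

\begin{theorem}\label{thmholim}
For every infinitesimal $\EE_d$-bimodule $N$,
\[
\Map_{\IBimod_{\EE_d}}(\EE_d,N)\simeq\holim_{\Lambda_d}N^\bullet .
\]
\end{theorem}

\begin{proof}
Write $T=T_d$, $\EE=\EE_d$ and $\cC=\RMod_\EE$. By Lemma \ref{lemmodules} and \eqref{elements}, it is enough to prove that
\[
Z_\EE(\EE,N)\simeq Z_T(\EE,N)\simeq Z_T(T,g^*N).
\]
In the middle term, $(\EE,N)$ is a $T$-algebra in $\cC[\varepsilon]$ through $g$.

We apply Theorem \ref{thmdiscs} in $\cC$ and in $\cC[\varepsilon]$. It shows that $Z_\EE(\EE,N)$ can be computed with maps of multiplicative $T$-algebras. The unit of $\cC[\varepsilon]$ is $(\mathbf{1},\varnothing)$, and algebra maps $(\mathbf{1},\varnothing)\to(A,N)$ are the same as algebra maps $\mathbf{1}\to A$. So a map of pairs is compatible with the multiplicative structures exactly when its first component is, with the same space of compatibilities. Forgetting these structures therefore does not change the fibre over the identity. This is the first equivalence.

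Left Kan extension $g_!\colon\RMod_T\to\RMod_\EE$ is symmetric monoidal and has the restriction $g^*$ as a right adjoint. It takes the $T$-algebra $T$ to the $T$-algebra $\EE$, and hence $(T,T)$ to $(\EE,\EE)$. By adjunction, $Z_T(\EE,N)$ is the space of algebra maps $(T,T)\to(g^*\EE,g^*N)$ lying over the unit $T\to g^*\EE$. Pulling back the target along this unit gives $(T,g^*N)$. This is the second equivalence.
\end{proof}

\subsection{Desymmetrisations}

Let $\cP$ be a one-coloured symmetric operad. Its \emph{desymmetrisation} is the $n$-hyperoperad
\[
des(\cP)_b=\cP(|b|),
\]
which corresponds to the projection $T_{n-1}\times\cP\to T_{n-1}$. A map $\EE_{n-1}\to\cP$ gives a map $T_{n-1}\to\cP$, hence a point of $\Map_{\HOp_n}(\zeta,des(\cP))$. This is a multiplicative structure up to coherent homotopy. Its underlying functor is the functor $\cP^\bullet$ attached to the infinitesimal $\EE_{n-1}$-bimodule $\cP$. We write $\mathrm{SOp}$ for the category of one-coloured symmetric operads.

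\begin{theorem}\label{thmdes}
Let $n\geq2$, and let $\cP$ be a symmetric operad with $\cP(0)=*$ and $\cP(1)$ contractible.
\begin{enumerate}
\item Restriction along $g$ is an equivalence
\[
\Map_{\mathrm{SOp}}(\EE_{n-1},\cP)\simeq\Map_{\HOp_n}(\zeta,des(\cP)).
\]
\item For every map of operads $\EE_{n-1}\to\cP$, we have
\[
\Omega^n\Map_{\HOp_n}(\zeta,des(\cP))\simeq\holim_{\Lambda_{n-1}}\cP^\bullet .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T=T_{n-1}$. The underlying $\infty$-category of $\cP$ is a point, so prescribing a map to $\cP$ on colours imposes no condition. The two sides of (1) are thus the spaces of maps of $\infty$-operads $\EE_{n-1}\to\cP$ and $T\to\cP$.

The $\infty$-operad $\cP$ is unital, and $-\otimes\EE_0$ is the localisation onto unital $\infty$-operads \cite[Proposition 2.3.1.9]{ha}. So maps $T\to\cP$ extend uniquely to $T\otimes\EE_0$. They then extend uniquely to $\overline{T}$, since all unary operations of $\cP$ are invertible. Now (1) follows from Theorem \ref{thmdiscs}.

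Under our hypotheses on $\cP$, Ducoulombier and Turchin \cite[Section 1.4]{dt} proved that any map of operads $\EE_d\to\cP$ gives
\[
\Map_{\IBimod_{\EE_d}}(\EE_d,\cP)\simeq\Omega^{d+1}\Map_{\mathrm{SOp}}(\EE_d,\cP).
\]
For $d=n-1$, Theorem \ref{thmholim} and (1) turn this into (2).
\end{proof}

\subsection{Example: the Kontsevich operad and long embeddings}

The Kontsevich operad $\mathcal{K}_m$ is weakly equivalent to $\EE_m$ \cite{sinha}. For $m\geq n-1$, the inclusion $\EE_{n-1}\to\EE_m$ therefore makes the $n$-hyperoperad $des(\mathcal{K}_m)$ multiplicative up to coherent homotopy. Let $\overline{\mathrm{Emb}}_c(\mathbb{R}^d,\mathbb{R}^m)$ be the homotopy fibre of the inclusion of embeddings into immersions, both being standard outside a compact set.

\begin{corollary}
For $n\geq2$ and $m\geq n+2$,
\[
\overline{\mathrm{Emb}}_c(\mathbb{R}^{n-1},\mathbb{R}^m)\simeq\holim_{\Lambda_{n-1}}\mathcal{K}_m^\bullet\simeq\Omega^n\Map_{\HOp_n}(\zeta,des(\mathcal{K}_m)).
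\]
In particular, $\holim_{\Omega_p}\mathcal{K}_m^\bullet\simeq\overline{\mathrm{Emb}}_c(\mathbb{R}^2,\mathbb{R}^m)$ for $m\geq5$.
\end{corollary}

\begin{proof}
For $m-d\geq3$, we have $\overline{\mathrm{Emb}}_c(\mathbb{R}^d,\mathbb{R}^m)\simeq\Map_{\IBimod_{\EE_d}}(\EE_d,\EE_m)$; see \cite{aroneturchin} and \cite[Section 1.4]{dt}. Apply Theorems \ref{thmholim} and \ref{thmdes} to $\EE_m$, and use $\EE_m\simeq\mathcal{K}_m$.
\end{proof}

\begin{remark}
The homotopy coherent formulation is necessary. For $n=3$, there is no strict map $\zeta\to des(\mathcal{K}_m)$, so the structure proposed in \cite[Lemma 5.24]{dg} has to be replaced by the one above.

Indeed, a strict map assigns to each tree with two vertices a direction in $S^{m-1}$, from the lower vertex to the upper one. Call it $w$ for the linear tree, and $u_j$ for a binary vertex carrying a unary vertex on its $j$-th input. Now stack two unary vertices on the $j$-th input. The two decompositions of this tree give $u_j$ and $w$ for the direction between the unary vertices, so $u_1=w=u_2$. Next put one unary vertex on each input. The two decompositions give $u_2$ and $-u_1$ for the direction from the left one to the right one. Hence $w=-w$, which is impossible.
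\end{remark}

\end{document}
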